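\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trace}{\operatorname{Tr}}

\begin{document}

\title[A short proof of minimality via second variation]{A short proof of minimality via second variation for diblock copolymer melts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Julin and Pisante proved that a regular critical set of the sharp interface Ohta-Kawasaki energy in a bounded domain is a strict $L^1$-local minimizer, with a quadratic estimate, if its second variation is positive. We give a short proof of this theorem, in every dimension and for interfaces which may meet the boundary. The proof combines an exact formula for the energy difference with a compactness argument in $BV$. It uses neither penalized problems nor the regularity theory of almost minimizers of the perimeter.
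\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the local minimality criterion of Julin and Pisante \cite{JP} for a non-local isoperimetric problem which describes diblock copolymers.

In the theory of Ohta and Kawasaki \cite{OK} the melt fills a bounded domain $\Omega\subset\R^n$, $n\ge2$, and separates into two phases. In the sharp interface limit a configuration is the region $E\subset\Omega$ occupied by one phase. Its volume is prescribed and its energy is
\begin{equation*}
J(E)=P(E,\Omega)+\gamma\int_\Omega|\nabla v_E|^2\,dx .
\end{equation*}
Here $\gamma\ge0$, $P(E,\Omega)$ is the perimeter of $E$ in $\Omega$, and $v_E$ is the solution with zero average of
\begin{equation}\label{Laplace}
-\Delta v_E=u_E-m\quad\text{in }\Omega,\qquad \frac{\partial v_E}{\partial\nu_\Omega}=0\quad\text{on }\partial\Omega,
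\end{equation}
where $u_E=\chi_E-\chi_{\Omega\setminus E}$, $m$ is the average of $u_E$, and $\nu_\Omega$ is the exterior normal.

The second variation of $J$ was computed by Choksi and Sternberg \cite{ChSt}, after the work of Sternberg and Zumbrun \cite{StZ} on the case $\gamma=0$. Acerbi, Fusco and Morini \cite{AFM} showed that its positivity implies $L^1$-local minimality in the periodic setting, and also in $\Omega$ if the interface stays away from $\partial\Omega$. For the area functional there are earlier results of White \cite{Wh} and of Morgan and Ros \cite{MR}. Interfaces which reach $\partial\Omega$ were treated in \cite{JP}.

To state the result, let $E$ be a regular critical set (Definition \ref{regular_crit}), with interface $M=\overline{\partial E\cap\Omega}$ and outward unit normal $\nu$. The second variation at $E$ is the quadratic form
\begin{equation}\label{quadratic}
\begin{split}
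\partial^2J(E)[\varphi]={}&\int_M\big(|D_\tau\varphi|^2-|B_M|^2\varphi^2\big)\dH-\int_{M\cap\partial\Omega}B_{\partial\Omega}(\nu,\nu)\varphi^2\,d\Ha^{n-2}\\
&+8\gamma N(\varphi)+4\gamma\int_M\langle\nabla v_E,\nu\rangle\varphi^2\dH ,
\end{split}
\end{equation}
defined for $\varphi\in H^1(M)$ with zero average. Here $B_M$ and $B_{\partial\Omega}$ are the second fundamental forms, with $B_{\partial\Omega}(\nu,\nu)=\langle D\nu_\Omega\,\nu,\nu\rangle$, and
\[
N(\varphi)=\int_M\int_MG(x,y)\varphi(x)\varphi(y)\dH(x)\dH(y),
\]
where $G$ is the Neumann Green's function of $\Omega$.

\begin{theorem}\label{mainthm}
Let $\Omega$ be of class $C^{3,\alpha}$ for some $\alpha\in(0,1)$, and let $E$ be a regular critical set of $J$. Assume that $\partial^2J(E)[\varphi]>0$ for all $\varphi\in H^1(M)\setminus\{0\}$ with $\int_M\varphi\dH=0$. Then there are $c,\delta>0$ such that
\[
J(F)\ge J(E)+c\,|F\triangle E|^2
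\]
whenever $F\subset\Omega$ has finite perimeter, $|F|=|E|$ and $|F\triangle E|\le\delta$. In particular $E$ is a strict local minimizer.
\end{theorem}

This is \cite[Theorem 1.1]{JP}, where $\Omega$ is assumed to be of class $C^{4,\alpha}$. The proof given there follows the scheme of \cite{AFM}. It computes the second variation at non-critical sets, and joins $E$ to each $W^{2,p}$-close competitor by a flow which preserves both the volume and the contact angle. It then passes from $W^{2,p}$ to $L^\infty$ and from $L^\infty$ to $L^1$ by two penalized problems, in the spirit of \cite{Wh,CL}. These last steps rest on the regularity of almost minimizers up to the boundary \cite{GJ}.

None of these steps occurs below, and the competitors are never replaced by better ones. We extend $\nu$ to a vector field tangent to $\partial\Omega$ and use the divergence theorem to write $J(F)-J(E)$ exactly as the sum of a tilt excess, a bulk term and a non-local term. Along a sequence which violates the theorem, the excess is bounded by a multiple of $\int_{F\triangle E}\dist(x,M)\,dx$. We show that this bound alone makes the rescaled heights of $F$ over $M$ converge strongly in $L^2(M)$. The limit is a nonzero function with $\partial^2J(E)[\varphi]\le0$. As in \cite{JP}, the constants $c$ and $\delta$ are obtained by contradiction.

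Several ingredients come from earlier work. The excess identity appears for the ball in Fusco and Julin \cite{FJ}, and the corresponding inequality in $\Omega$ is \cite[Lemma 6.1]{JP}. Controlling the height along rays by the excess, through slicing, is an idea of Fischer and Hensel \cite{FH}; see \cite{HM} for interfaces which meet the boundary at a right angle. Calibrations were used for stability inequalities by De Philippis and Maggi \cite{DM}. Fischer, Hensel, Laux and Simon \cite{FHLS} used them to prove the $L^1$-local minimality of flat planar partitions, absorbing the far part of the bulk term by the isoperimetric inequality.

The closest work in method is that of Hensel and Laux \cite{HL}. They prove the quantitative isoperimetric inequality for the ball without regularity theory, by approximating a competitor first by a $BV$ graph, then by a smooth graph, and expanding in spherical harmonics. Figalli and Zhang \cite{FZ} obtain a related estimate on the sphere by rearrangement and compactness in $BV$, using an $L^1$ bound for the gradient of the squared height. Both papers concern the perimeter near a ball. Our contribution is Proposition \ref{compactness}, which holds for a general interface with boundary and needs no smoothing, rearrangement or spectral decomposition, together with the observation that it gives Theorem \ref{mainthm} at once.

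The note is organized as follows. Section 2 fixes the notation and the extension of the normal. In Section 3 we express the energy difference and the second variation in terms of this extension. Section 4 contains the compactness result and Section 5 the proof of Theorem \ref{mainthm}.

\section{Preliminaries}

From now on $\Omega$ is a bounded domain of class $C^{3,\alpha}$. We say that $E\subset\Omega$ is \emph{$C^k$-regular} if $M=\overline{\partial E\cap\Omega}$ is a $C^k$ hypersurface with possibly empty boundary $\partial M=M\cap\partial\Omega$, and $E$ lies on one side of it. We assume $M\ne\emptyset$, as otherwise there is nothing to prove. We write $D_\tau$ and $\diver_\tau$ for the tangential gradient and divergence on $M$, and $H_M=\diver_\tau\nu$. A vector field $X$ on $\overline\Omega$ is called \emph{tangential} if $\langle X,\nu_\Omega\rangle=0$ on $\partial\Omega$.

\begin{definition}\label{regular_crit}
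A $C^1$-regular set $E$ is a \emph{regular critical set} of $J$ if
\[
\int_M\big(\diver_\tau X+4\gamma v_E\langle X,\nu\rangle\big)\dH=0
\]
for all tangential $X\in C^1(\overline\Omega;\R^n)$ with $\int_M\langle X,\nu\rangle\dH=0$.
\end{definition}

Some further smoothness of $M$ is needed even to write \eqref{quadratic}. It is classical, and we recall the argument.

\begin{proposition}\label{regularity}
A regular critical set $E$ is $C^3$-regular and $v_E\in C^{1}(\overline\Omega)$. The outward co-normal of $\partial M$ is $\nu_\Omega$, so that $\langle\nu,\nu_\Omega\rangle=0$ on $\partial M$. Moreover, for some $\lambda\in\R$,
\begin{equation}\label{euler_lag}
H_M+4\gamma v_E=\lambda\qquad\text{on }M.
\end{equation}
\end{proposition}

\begin{proof}
The $L^p$ estimates for \eqref{Laplace} give $v_E\in C^{1,\alpha}(\overline\Omega)$. By linearity there is $\lambda$ such that
\begin{equation}\label{weak}
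\int_M\big(\diver_\tau X+(4\gamma v_E-\lambda)\langle X,\nu\rangle\big)\dH=0
\end{equation}
for all tangential $C^1$ fields. Let $x_0\in\partial M$, let $\nu^*$ be the co-normal at $x_0$, and let $T$ be the tangent half-space of $M$ at $x_0$. Test \eqref{weak} with $\eps^{2-n}\zeta((x-x_0)/\eps)X(x)$, where $\zeta\in C_c^1(\R^n)$ and $X$ is tangential. As $\eps\to0$ we get $\langle X(x_0),\nu^*\rangle\int_{\partial T}\zeta\,d\Ha^{n-2}=0$. Hence $\nu^*=\nu_\Omega(x_0)$.

Thus in a suitable $C^{3,\alpha}$ chart around $x_0$ we have $\Omega=\{x_1>0\}$, and $M$ is the graph $x_n=f(x')$ of a $C^1$ function on a half-ball. Testing \eqref{weak} with fields parallel to $e_n$ shows that $f$ is a weak solution of
\[
\diver A(x',f,Df)=B(x',f,Df),\qquad \langle A(x',f,Df),e_1\rangle=0\ \text{ on }\{x_1=0\}.
\]
Here $A\in C^{2,\alpha}$ is the derivative of the area integrand in the gradient variable $p$, so $D_pA$ is positive definite, and $B\in C^{1,\alpha}$. Every $C^1$ weak solution of such a co-normal problem is $C^{3,\alpha}$ up to $\{x_1=0\}$, by difference quotients and the linear $L^p$ and Schauder estimates (see \cite{ADN} and \cite[Chapters 4 and 10]{LU}). The same holds at interior points, and \eqref{euler_lag} follows from \eqref{weak}.
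\end{proof}

For the rest of the note $E$ is a fixed regular critical set.

\begin{lemma}\label{field}
There is a tangential field $\xi\in C^2(\overline\Omega;\R^n)$ such that $\xi=\nu$ on $M$, $|\xi|=1$ near $M$, and $|\xi|\le1$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
Near a point of $\partial M$ choose a $C^3$ chart in which $\Omega=\{x_1>0\}$ and $M=\{x_n=0,\ x_1\ge0\}$. Extend the components of $\nu$ in this chart so that they do not depend on $x_n$. The first component vanishes on $\partial M$, hence on $\{x_1=0\}$, so this local extension is tangential. Near the other points of $M$ take any $C^2$ extension. A partition of unity gives a tangential $C^2$ field $X$ equal to $\nu$ on $M$. Set $\xi=\zeta X/|X|$, where $0\le\zeta\le1$ is a smooth cut-off function equal to $1$ near $M$ and supported in $\{X\ne0\}$.
\end{proof}

Let $\Phi(y,s)$ be the flow of $\xi$ starting from $y\in M$. It preserves $\Omega$ and $\partial\Omega$. For small $r>0$ it is therefore a $C^2$ diffeomorphism of $M\times[-r,r]$ onto a neighbourhood $U$ of $M$ in $\overline\Omega$, on which $|\xi|=1$. We use $(y,s)$ as coordinates in $U$. In these coordinates $E$ is the set $\{s<0\}$, and the Jacobian $j$ of $\Phi$ is continuous and positive with $j(y,0)=1$. Define a Lipschitz function $d$ by
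\[
d=s\ \text{ in }U,\qquad d=-r\ \text{ in }E\setminus U,\qquad d=r\ \text{ elsewhere.}
\]
Then $|d|$ is comparable to $\dist(\cdot,M)$.

Let $F\subset\Omega$ have finite perimeter. We denote by $\partial^*F$ its reduced boundary in $\Omega$ and by $\nu_F$ its outer normal, and we set $w_F=\chi_F-\chi_E$. We measure the distance of $F$ from $E$ by the two quantities
\[
\D(F)=\int_{F\triangle E}|d|\,dx=\int_\Omega w_F\,d\,dx,\qquad
\Exc(F)=\int_{\partial^*F}\big(1-\langle\xi,\nu_F\rangle\big)\dH .
\]
Since $|\xi|\le1$, we have
\begin{equation}\label{tilt}
\frac12\int_{\partial^*F}|\nu_F-\xi|^2\dH\le\Exc(F).
\end{equation}
For every $t>0$ we have $|F\triangle E|\le|\{|d|\le t\}|+\D(F)/t\le Ct+\D(F)/t$. Optimizing in $t$ gives
\begin{equation}\label{L1}
|F\triangle E|^2\le C\,\D(F).
\end{equation}

We shall use three standard facts on $BV$ functions, which can be found in \cite[Chapter 3]{AFP}. On $M$ they are applied in local charts.
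\begin{enumerate}
\item[(i)] \emph{Gauss-Green formula.} For every Lipschitz tangential field $X$,
\begin{equation}\label{gauss}
\int_\Omega w_F\diver X\,dx=\int_{\partial^*F}\langle X,\nu_F\rangle\dH-\int_M\langle X,\nu\rangle\dH .
\end{equation}
\item[(ii)] \emph{Embeddings.} $BV(\Omega)$ embeds continuously in $L^{n/(n-1)}(\Omega)$, and $BV(M)$ embeds compactly in $L^1(M)$.
\item[(iii)] \emph{Slicing} \cite[Theorems 3.103 and 3.107]{AFP}. If $I$ is an open interval and $\chi\in BV(M\times I)$, then $\chi(y,\cdot)\in BV(I)$ for a.e.\ $y$, and the positive parts of the derivatives in $s$ satisfy
\[
(D_s\chi)^+(M\times I)=\int_M\big(D\chi(y,\cdot)\big)^+(I)\dH(y).
\]
\end{enumerate}
Taking $X=\eta\xi$ in \eqref{gauss} we get, for every Lipschitz function $\eta$,
\begin{equation}\label{basic}
\int_{\partial^*F}\eta\dH-\int_M\eta\dH=\int_{\partial^*F}\eta\,\big(1-\langle\xi,\nu_F\rangle\big)\dH+\int_\Omega w_F\diver(\eta\xi)\,dx .
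\end{equation}

\section{Energy difference and second variation}

In this section we write $J(F)-J(E)$ and $\partial^2J(E)$ as sums of three corresponding terms. Since $|\xi|=1$ in $U$, on $M$ we have $\diver\xi=H_M$. By \eqref{euler_lag} the $C^1$ function $\diver\xi+4\gamma v_E-\lambda$ then vanishes on $M$, so that
\begin{equation}\label{def_a}
\diver\xi+4\gamma v_E-\lambda=a\,d\qquad\text{for some }a\in C(\overline\Omega).
\end{equation}
On $M$ we have $a=\partial_\nu\diver\xi+4\gamma\langle\nabla v_E,\nu\rangle$.

\begin{lemma}\label{identity}
If $F\subset\Omega$ has finite perimeter and $|F|=|E|$, then
\begin{equation}\label{difference}
J(F)-J(E)=\Exc(F)+\int_\Omega a\,w_F\,d\,dx+\gamma\int_\Omega|\nabla(v_F-v_E)|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{basic} with $\eta=1$ gives $P(F,\Omega)-P(E,\Omega)=\Exc(F)+\int_\Omega w_F\diver\xi\,dx$. By \eqref{Laplace},
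\begin{equation}\label{potential}
\int_\Omega\langle\nabla(v_F-v_E),\nabla\eta\rangle\,dx=2\int_\Omega w_F\,\eta\,dx\qquad\text{for all }\eta\in H^1(\Omega).
\end{equation}
With $\eta=v_E$ this yields
\[
\int_\Omega\big(|\nabla v_F|^2-|\nabla v_E|^2\big)\,dx=4\int_\Omega w_Fv_E\,dx+\int_\Omega|\nabla(v_F-v_E)|^2\,dx .
\]
We conclude by \eqref{def_a}, since $\int_\Omega w_F\,dx=0$.
\end{proof}

Let $b=(D\xi)\xi$ be the derivative of $\xi$ along itself. It is a $C^1$ field, orthogonal to $\xi$ in $U$ because $|\xi|=1$ there. If $X$ is any $C^1$ field orthogonal to $\xi$ in $U$, then $\langle (DX)\xi,\xi\rangle=-\langle X,b\rangle$ in $U$, and hence
\begin{equation}\label{div}
\diver X=\diver_\tau X-\langle X,b\rangle\qquad\text{on }M.
\end{equation}

\begin{lemma}\label{2ndVariation}
For every $\varphi\in H^1(M)$ with zero average,
\[
\partial^2J(E)[\varphi]=\int_M|D_\tau\varphi+\varphi b|^2\dH+\int_Ma\,\varphi^2\dH+8\gamma N(\varphi).
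\]
\end{lemma}

\begin{proof}
On $M$ the matrix $D\xi$ takes values in the tangent space and restricts to $B_M$ there, so $\trace\big((D\xi)^2\big)=|B_M|^2$. Hence $\diver b=|B_M|^2+\partial_\nu\diver\xi$ on $M$, and \eqref{div} with $X=b$ gives
\[
\partial_\nu\diver\xi=\diver_\tau b-|b|^2-|B_M|^2 .
\]
It follows that
\[
|D_\tau\varphi+\varphi b|^2+a\varphi^2=|D_\tau\varphi|^2-|B_M|^2\varphi^2+4\gamma\langle\nabla v_E,\nu\rangle\varphi^2+\diver_\tau(\varphi^2b).
\]
Since $b$ is tangent to $M$, the integral of the last term is $\int_{\partial M}\varphi^2\langle b,\nu_\Omega\rangle\,d\Ha^{n-2}$. Differentiating $\langle\xi,\nu_\Omega\rangle=0$ on $\partial\Omega$ in the direction $\xi$, we find $\langle b,\nu_\Omega\rangle=-B_{\partial\Omega}(\nu,\nu)$ on $\partial M$. This gives \eqref{quadratic}.
\end{proof}

\section{Compactness for sets of small excess}

The next proposition identifies the limits of the first two terms of \eqref{difference}. The sets involved need not be regular, nor be graphs over $M$, nor satisfy any minimality property.

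\begin{proposition}\label{compactness}
Let $F_k\subset\Omega$ be sets of finite perimeter with $0<|F_k\triangle E|\to0$. Set $w_k=w_{F_k}$ and $t_k=\D(F_k)^{1/2}$, and assume that
\begin{equation}\label{hyp}
\Exc(F_k)\le Ct_k^2 .
\end{equation}
Then there is $\varphi\in H^1(M)$ such that, along a subsequence and for all $\eta\in C(\overline\Omega)$,
\begin{align}
\frac1{t_k}\int_\Omega\eta\,w_k\,dx&\to\int_M\eta\,\varphi\dH,\label{first}\\
\frac1{t_k^2}\int_\Omega\eta\,w_k\,d\,dx&\to\frac12\int_M\eta\,\varphi^2\dH,\label{second}\\
\liminf_{k\to\infty}\frac{\Exc(F_k)}{t_k^2}&\ge\frac12\int_M|D_\tau\varphi+\varphi b|^2\dH.\label{lsc}
\end{align}
\end{proposition}

\begin{proof}
We write $\nu_k=\nu_{F_k}$ and $\mu_k=\Ha^{n-1}\llcorner\partial^*F_k$, and denote by $C$ constants independent of $k$. Note that $t_k\to0$. The proof has four steps.

\medskip
\noindent\textbf{Step 1:} We show that
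\begin{equation}\label{step1}
\int d^2\,d\mu_k\le Ct_k^2\qquad\text{and}\qquad\int_{F_k\triangle E}d^2\,dx=o(t_k^2).
\end{equation}
The first bound follows from \eqref{basic} with $\eta=d^2$ and from \eqref{hyp}, because $|\diver(d^2\xi)|\le C|d|$. Since $d=0$ on $M$, we have
\[
\|d^2w_k\|_{BV(\Omega)}\le\int d^2\,d\mu_k+C\,\D(F_k)\le Ct_k^2 .
\]
The H\"older and Sobolev inequalities now give the second bound:
\[
\int_{F_k\triangle E}d^2\,dx\le|F_k\triangle E|^{1/n}\,\|d^2w_k\|_{L^{n/(n-1)}(\Omega)}\le C|F_k\triangle E|^{1/n}\,t_k^2 .
\]

\medskip
\noindent\textbf{Step 2:} We show that, up to a negligible set, $F_k\triangle E$ is the region between $M$ and a graph.

Let $\chi_k=\chi_{F_k}\circ\Phi$ on $M\times(-r,r)$. By change of variables \cite[Proposition 17.1]{Ma}, and identifying points with their coordinates,
\[
D\chi_k=-j^{-1}(D\Phi)^T\nu_k\;\mu_k .
\]
We have $\partial_s\Phi=\xi$. For a unit vector $e$ tangent to $M$, the $C^1$ function $s\mapsto\langle\partial_e\Phi,\xi\rangle$ vanishes at $s=0$, so $|\langle\partial_e\Phi,\nu_k\rangle|\le C(|\nu_k-\xi|+|s|)$. Therefore
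\begin{equation}\label{partial}
(D_s\chi_k)^+\le C\big(1-\langle\xi,\nu_k\rangle\big)\,\mu_k,\qquad
|D_y\chi_k|\le C\big(|\nu_k-\xi|+|d|\big)\,\mu_k .
\end{equation}

Let $S_k$ be the set of $y\in M$ for which $\chi_k(y,\cdot)$ is not a.e.\ equal to a non-increasing function. As $\chi_k$ takes only the values $0$ and $1$, such a slice has positive variation at least $1$. By slicing, \eqref{partial} and \eqref{hyp},
\[
\Ha^{n-1}(S_k)\le C\Exc(F_k)\le Ct_k^2 .
\]
For $y\notin S_k$ the slice $\chi_k(y,\cdot)$ is the characteristic function of an interval $(-r,h_k(y))$, where $h_k(y)=\int_{-r}^rw_k(y,s)\,ds\in[-r,r]$. We set $h_k=0$ on $S_k$. Then $F_k\triangle E$ is the disjoint union of the region between $s=0$ and $s=h_k(y)$ and of the remainder
\[
R_k=(F_k\triangle E)\setminus\Phi\big((M\setminus S_k)\times[-r,r]\big).
\]
Since $|d|=r$ outside $U$, we have $|R_k|\le\D(F_k)/r+C\Ha^{n-1}(S_k)$. Together with the Cauchy-Schwarz inequality and \eqref{step1}, this gives
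\begin{equation}\label{remainder}
|R_k|\le Ct_k^2,\qquad\int_{R_k}|d|\,dx\le|R_k|^{1/2}\Big(\int_{F_k\triangle E}d^2\,dx\Big)^{1/2}=o(t_k^2).
\end{equation}

\medskip
\noindent\textbf{Step 3:} We prove that $h_k/t_k$ converges strongly in $L^2(M)$, and deduce \eqref{first} and \eqref{second}. Consider the function
\[
p_k(y)=\int_{-r}^r|s|\,w_k(y,s)\,ds .
\]
It equals $\frac12h_k|h_k|$ outside $S_k$, so by \eqref{remainder}
\begin{equation}\label{p_h}
\big\|p_k-\tfrac12h_k|h_k|\big\|_{L^1(M)}=o(t_k^2).
\end{equation}
Clearly $\|p_k\|_{L^1(M)}\le Ct_k^2$. Moreover $\chi_E\circ\Phi$ does not depend on $y$, so \eqref{partial} gives
\[
|Dp_k|(M)\le\int|s|\,d|D_y\chi_k|\le C\int\big(|\nu_k-\xi|^2+d^2\big)\,d\mu_k\le Ct_k^2,
\]
where we used \eqref{tilt}, \eqref{hyp} and \eqref{step1}. Thus $p_k/t_k^2$ is bounded in $BV(M)$, and a subsequence converges in $L^1(M)$. We write the limit as $\frac12\varphi|\varphi|$ with $\varphi\in L^2(M)$. By \eqref{p_h} and the inequality $(x-z)^2\le2\big|x|x|-z|z|\big|$ for real $x$ and $z$,
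\[
\varphi_k:=h_k/t_k\to\varphi\qquad\text{in }L^2(M).
\]
Passing to a further subsequence, we may assume that $h_k\to0$ a.e.

Let $\eta\in C(\overline\Omega)$, $\tilde\eta=j\,(\eta\circ\Phi)$ and $i\in\{0,1\}$. By \eqref{remainder} and the substitution $s=\theta h_k(y)$,
\[
\frac1{t_k^{i+1}}\int_\Omega\eta\,w_k\,d^{\,i}\,dx=\int_M\varphi_k^{i+1}\Big(\int_0^1\theta^i\,\tilde\eta(y,\theta h_k(y))\,d\theta\Big)\dH(y)+o(1).
\]
The inner integral is uniformly bounded and tends a.e.\ to $\eta(y)/(i+1)$, while $\varphi_k^{i+1}\to\varphi^{i+1}$ in $L^1(M)$. This proves \eqref{first} and \eqref{second}.

\medskip
\noindent\textbf{Step 4:} It remains to prove that $\varphi\in H^1(M)$ and \eqref{lsc}. Let $\ell<\infty$ be the left-hand side of \eqref{lsc}, and let $X$ be a $C^1$ field tangent to $M$ with compact support in $M\setminus\partial M$. Extend $X$ to a $C^1$ field with compact support in $U\cap\Omega$. After subtracting $\langle X,\xi\rangle\xi$, which does not change $X$ on $M$, we may assume that $\langle X,\xi\rangle=0$ everywhere. By \eqref{gauss}, Young's inequality and \eqref{tilt},
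\[
\frac1{t_k}\int_\Omega w_k\diver X\,dx=\int\Big\langle X,\frac{\nu_k-\xi}{t_k}\Big\rangle\,d\mu_k\le\frac{\Exc(F_k)}{t_k^2}+\frac12\int|X|^2\,d\mu_k .
\]
Formula \eqref{basic} with $\eta=|X|^2$ shows that $\int|X|^2\,d\mu_k\to\int_M|X|^2\dH$. Using \eqref{first} and \eqref{div} we obtain
\[
\int_M\varphi\,\big(\diver_\tau X-\langle X,b\rangle\big)\dH\le\ell+\frac12\int_M|X|^2\dH .
\]
Replacing $X$ by its multiples, we see that the left-hand side is at most $\sqrt{2\ell}\,\|X\|_{L^2(M)}$. Hence the distribution $D_\tau\varphi+\varphi b$ belongs to $L^2(M)$, with norm at most $\sqrt{2\ell}$. Since $\varphi b\in L^2(M)$, both claims follow.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{L1} it suffices to find $c,\delta>0$ such that
\begin{equation}\label{goal}
J(F)-J(E)\ge c\,\D(F)\qquad\text{whenever }|F|=|E|\text{ and }|F\triangle E|\le\delta .
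\end{equation}
If this fails, there are sets $F_k$ of finite perimeter with $|F_k|=|E|$, $|F_k\triangle E|\to0$ and
\begin{equation}\label{contra}
J(F_k)-J(E)<\frac{t_k^2}{k},\qquad t_k=\D(F_k)^{1/2}.
\end{equation}
The strict inequality forces $|F_k\triangle E|>0$. By \eqref{difference} and $\gamma\ge0$ we have $\Exc(F_k)\le(1+\|a\|_{L^\infty})\,t_k^2$, so Proposition \ref{compactness} applies. Let $\varphi\in H^1(M)$ be the limit which it provides. The choice $\eta=1$ in \eqref{first} and \eqref{second} gives
\begin{equation}\label{normal}
\int_M\varphi\dH=0,\qquad\int_M\varphi^2\dH=2 .
\end{equation}

We turn to the non-local term. The potential $z(x)=\int_MG(x,y)\varphi(y)\dH(y)$ belongs to $H^1(\Omega)$ and satisfies $\int_\Omega\langle\nabla z,\nabla\eta\rangle\,dx=\int_M\varphi\,\eta\dH$ for all $\eta\in H^1(\Omega)$. In particular $N(\varphi)=\int_\Omega|\nabla z|^2\,dx$. Set $z_k=(v_{F_k}-v_E)/t_k$. For $\eta\in C^1(\overline\Omega)$, \eqref{potential} and \eqref{first} give
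\[
\int_\Omega|\nabla z_k|^2\,dx\ge\int_\Omega\big(2\langle\nabla z_k,\nabla\eta\rangle-|\nabla\eta|^2\big)\,dx\to\int_\Omega\big(4\langle\nabla z,\nabla\eta\rangle-|\nabla\eta|^2\big)\,dx .
\]
Letting $\eta\to2z$ in $H^1(\Omega)$ we find
\begin{equation}\label{nonlocal}
\liminf_{k\to\infty}\int_\Omega|\nabla z_k|^2\,dx\ge4N(\varphi).
\end{equation}

Finally we divide \eqref{difference} by $t_k^2$. To its three terms we apply \eqref{lsc}, \eqref{second} with $\eta=a$, and \eqref{nonlocal}. By \eqref{contra} and Lemma \ref{2ndVariation},
\[
0\ge\frac12\int_M|D_\tau\varphi+\varphi b|^2\dH+\frac12\int_Ma\,\varphi^2\dH+4\gamma N(\varphi)=\frac12\,\partial^2J(E)[\varphi].
\]
In view of \eqref{normal}, this contradicts the positivity of the second variation.
\end{proof}

The proof gives slightly more than was stated. Combining \eqref{goal} with \eqref{difference} and \eqref{tilt}, we obtain for the same competitors $F$, with a smaller constant $c>0$,
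\[
J(F)-J(E)\ge c\,\Big(\int_{F\triangle E}\dist(x,M)\,dx+\int_{\partial^*F}|\nu_F-\xi|^2\dH\Big).
\]

\end{document}
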